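\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\def\L{{\mathcal L}}
\def\B{{\mathcal B}}
\def\E{{\mathcal E}}
\def\P{{\mathcal P}}
\def\T{{\mathcal T}}
\def\real{{\mathbb R}}
\def\one{{\mathbf 1}}
\def\ep{\varepsilon}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title[Closed mixtures of Maxwell gases]
{Boltzmann equations for closed mixtures of Maxwell gases:
positive self-similar solutions and power like tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study isotropic self-similar solutions of the spatially homogeneous
Boltzmann equations for mixtures of Maxwell gases. Bobylev and Gamba found
positive solutions with finite energy and power like tails in a limit where
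one gas becomes a thermostat, and left the case of the mixture itself open.
We show that no limit is needed. For arbitrary masses and densities, with or
without angular cutoff, and for every non-integer $p>1$, there are
self-similar solutions that are positive from some time on and have tails
$|v|^{-3-2p}$. This includes the classical equation for a single gas. We
characterize all positive self-similar solutions of finite energy with
non-Gaussian tails, and give a necessary and sufficient condition for their
existence when the temperatures of the components differ. We also find a
sharp range of parameters in which Gaussian tails are impossible.
\end{abstract}

\maketitle

\section{Introduction}

Self-similar solutions of the Boltzmann equation for Maxwell molecules have
been studied since the 1970s, mainly by Bobylev's method of the Fourier
transform in velocity \cite{B88}. The best known one is the
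Bobylev--Krook--Wu (BKW) mode. Krook and Wu extended it to mixtures whose
parameters obey a special relation \cite{KW}. These solutions have Gaussian
tails. Positive self-similar solutions with power like tails were later
constructed by Bobylev and Cercignani \cite{BC}, but their energy is
infinite (see \cite{CK,MYZ} for their stability).

Bobylev and Gamba \cite{BG} looked for power like tails of finite energy in
a system with elastic collisions. They observed that the Fourier transformed
equations for a binary mixture formally admit solutions
\begin{equation}\label{ansatz}
\varphi_i(x,t)=e^{-Tx}\,\Phi_i(xe^{-\mu t}),\qquad x=\frac{|k|^2}{2m_i},
\end{equation}
where $\mu$ is the relaxation rate of the temperature difference. They left
the positivity of the corresponding distribution functions undecided
\cite[Section 3]{BG}, and passed instead to a limit in which the second gas
is an infinitely dense thermostat. For equal masses, isotropic scattering
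and one value of the coupling constant, they obtained an explicit positive
solution with the tail $|v|^{-6}$. Bobylev, Cercignani and Gamba \cite{BCG}
then treated the thermostat model with general integrable kernels. Later work
covered more general kinetic-type equations \cite{BL,BKM} and gases under
shear \cite{JNV,K}.

In all these constructions the profile is itself a characteristic function,
and its energy is either infinite or not conserved. A closed mixture is
different. Conservation of energy gives $\sum_i\rho_i\Phi_i'(0)=0$, so the
$\Phi_i$ cannot all be characteristic functions unless they are constant.
Do positive solutions \eqref{ansatz} with power like tails exist
nevertheless? This is the question of the present paper.

The answer is expressed through the smallest eigenvalue $\lambda(p)$ of an
explicit $N\times N$ matrix, where $N$ is the number of gases. For every
non-integer $p>1$ there are solutions \eqref{ansatz} with
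$\mu=\lambda(p)/p$ which are positive for $t\ge t_0$ and satisfy
\[
f_i(v,t)\sim \mathrm{const}\cdot e^{-p\mu t}\,|v|^{-3-2p},
\qquad |v|\to\infty .
\]
Conversely, any positive solution \eqref{ansatz} of finite energy has either
Gaussian tails or tails of this form, with $p>1$ and $\lambda(p)=\mu p$
(a logarithmic factor may appear at a double root). For the binary mixture
of \cite{BG}, solutions with power like tails exist if and only if
$\mu\le\max_p\lambda(p)/p$, apart from a resonance at $p=2$ that we describe
exactly.

The role of the function $\lambda(p)/p$ is known from \cite{BC,BCG}. For a
single gas, solutions decaying like inverse powers were considered by
Cornille and Gervois \cite{CG}, and the positivity of analytic self-similar
solutions was examined for a model kernel by Barnsley and Cornille
\cite{BaC} (see also the review \cite{E}). We also use two classical tools,
Frobenius expansions and the Mellin transform. The main new step is to
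control $\Phi$ in a complex sector. This shows that, for large $t$, the
distribution function is a Maxwellian plus a small power like tail, with a
small \emph{relative} error at all velocities. Positivity then depends on
the sign of one coefficient.

We recall the equations in Section 2 and study $\lambda(p)$ in Section 3.
Section 4 describes all profiles $\Phi$, and Section 5 decides which of the
non-analytic ones are positive (Theorem \ref{thm:pos} and
Corollary \ref{cor:exist}). Section 6 extends the non-existence result of
\cite[Section 8]{BG} to closed mixtures. The problem of \cite{BG} is treated
in Section 7 (Theorem \ref{thm:temp}), and Section 8 contains examples.

Our solutions are given by a convergent iteration, not in closed form. We do
not study whether they attract other solutions. We also do not classify the
solutions with Gaussian tails outside the range covered in Section 6.

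\section{Maxwell mixtures}

Consider $N\ge1$ gases with molecular masses $m_i$, number densities
$\rho_i>0$ and differential cross-sections $g_{ij}(\cos\vartheta)/|v-v_*|$,
where $g_{ij}=g_{ji}\ge0$ are measurable functions. We put
$G_{ij}(s)=4\pi g_{ij}(1-2s)$ and
\[
\langle h(a)\rangle_{ij}=\rho_j\int_0^1ds\,G_{ij}(s)\,h(\beta_{ij}s),
\qquad \beta_{ij}=\frac{4m_im_j}{(m_i+m_j)^2}\le1 .
\]
Note that $\rho_i\langle h\rangle_{ij}=\rho_j\langle h\rangle_{ji}$. Two
assumptions are made throughout. The first is
\begin{equation}\label{sigma}
\langle a^\sigma\rangle_{ij}<\infty\quad\text{for some }0<\sigma<1
\text{ and all }i,j .
\end{equation}
It holds for true Maxwell molecules, for which $G_{ij}(s)$ behaves like
$s^{-5/4}$ near zero. The second is that the graph of pairs $(i,j)$ with
$\langle a\rangle_{ij}>0$ is connected; for $N=1$ we require
$\langle a\rangle_{11}>0$.

For isotropic distribution functions we write
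\[
\int_{\real^3}dv\,f_i(v,t)e^{-ik\cdot v}
=\rho_i\,\varphi_i\Big(\frac{|k|^2}{2m_i},t\Big).
\]
The Boltzmann equations are understood in their Fourier form
\cite[Section 2]{BG}:
\begin{equation}\label{BE}
\frac{\partial\varphi_i}{\partial t}=\sum_{j=1}^N
\big\langle\varphi_i((1-a)x)\varphi_j(ax)-\varphi_i(x)\big\rangle_{ij},
\qquad\varphi_i(0,t)=1 .
\end{equation}
We substitute \eqref{ansatz} with $T>0$, $\mu>0$ and $\Phi=\one+u$, where
$\one=(1,\dots,1)$. The factor $e^{-Tx}$ cancels, and we obtain
\begin{equation}\label{prof}
\E(u):=\mu xu'-\L u+\B(u,u)=0,\qquad u(0)=0,
\end{equation}
with
\begin{align*}
(\L u)_i&=\sum_j\big\langle u_i(x)-u_i((1-a)x)-u_j(ax)\big\rangle_{ij},\\
\B(u,y)_i&=\sum_j\big\langle u_i((1-a)x)\,y_j(ax)\big\rangle_{ij}.
\end{align*}
These operators use only values on the segment $[0,x]$, and they commute
with dilations of $x$.

A \emph{profile} is a function $\Phi=\one+u\in C^1([0,\infty);\real^N)$
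satisfying \eqref{prof}. For a non-negative solution, this smoothness is
equivalent to finite energy. The temperatures are
\begin{equation}\label{temp}
T_i(t)=T-b_ie^{-\mu t},\qquad b=\Phi'(0).
\end{equation}
The distribution functions are
$f_i(v,t)=\rho_im_i^{3/2}F_i(\sqrt{m_i}\,v,e^{-\mu t})$, where
\begin{equation}\label{F}
\int_{\real^3}dv\,F_i(v,\ep)e^{-ik\cdot v}=e^{-Tx}\Phi_i(\ep x),
\qquad x=\frac{|k|^2}2 .
\end{equation}
We call the profile \emph{positive} if, for some $T,\ep>0$, all functions
\eqref{F} are Fourier transforms of probability measures. By scaling, only
the ratio $T/\ep$ matters. Increasing this ratio amounts to a convolution
with a Maxwellian. Hence a positive profile gives, for every $T>0$, a
non-negative solution on some half-line $t\ge t_0$, as the BKW mode does.

Below, $|\xi|=\max_i|\xi_i|$ and $(\xi,\eta)=\sum_i\rho_i\xi_i\eta_i$ for
vectors with $N$ components, and $C$ denotes various constants.

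\section{The spectral function}

For $\Re\gamma>\sigma$ we have
\begin{equation}\label{A}
(\mu x\partial_x-\L)(x^\gamma\xi)=x^\gamma A(\gamma)\xi,\qquad
A(\gamma)=\mu\gamma I-L(\gamma),
\end{equation}
where
\[
(L(\gamma)\xi)_i=\sum_j
\big\langle(1-(1-a)^\gamma)\xi_i-a^\gamma\xi_j\big\rangle_{ij}.
\]
The matrix $L(\gamma)$ is holomorphic. Since
$|1-(1-a)^\gamma|\le C(1+|\gamma|)^\sigma a^\sigma$, it satisfies
\begin{equation}\label{Lgrowth}
\|L(\gamma)\|\le C(1+|\gamma|)^\sigma .
\end{equation}
Therefore $A(\gamma)^{-1}=O(1/|\gamma|)$ for large $|\gamma|$.

For real $p>\sigma$, the matrix $L(p)$ is symmetric with respect to
$(\cdot,\cdot)$ and irreducible, and its off-diagonal entries are
non-positive. By the Perron--Frobenius theorem, its smallest eigenvalue
$\lambda(p)$ is simple and has a strictly positive eigenvector $e(p)$. No
other eigenvalue has a non-negative eigenvector. We normalize $(e,e)=1$;
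then $\lambda$ and $e$ are analytic in $p$.

The inequality $\lambda(p')\le(e(p),L(p')e(p))$ is an equality at $p'=p$.
Hence $\lambda''(p)\le(e(p),L''(p)e(p))<0$. Next,
\begin{equation}\label{form}
(\xi,L(p)\xi)=\sum_{i,j}\rho_i\Big\langle(1-(1-a)^p-a^p)\xi_i^2
+\frac{a^p}2(\xi_i-\xi_j)^2\Big\rangle_{ij},
\end{equation}
so that $\lambda(1)=0$ and $\lambda(p)>0$ for $p>1$. We denote
\[
\mu_*=\max_{p\ge1}\frac{\lambda(p)}p>0,\qquad \Delta(p)=\mu p-\lambda(p).
\]
Then $\Delta''>0$, $\Delta(1)>0$ and $\Delta(+\infty)=+\infty$. This
determines the number of zeros of $\Delta$ on $[1,\infty)$.

The first zero is less than $3$. Indeed, \eqref{form} gives
\[
\Big(\xi,\Big[\frac{L(2)}2-\frac{L(3)}3\Big]\xi\Big)
=\frac12\sum_{i,j}\rho_i\Big\langle\frac{a^2}2-\frac{a^3}3\Big\rangle_{ij}
(\xi_i-\xi_j)^2\ge0 .
\]
Thus $\lambda(2)/2\ge\lambda(3)/3$, with equality for $N=1$. If the first
zero were at least $3$, we would have $\Delta(2)>\Delta(3)\ge0$ and hence
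$\lambda(2)/2<\lambda(3)/3$.

Finally, let $A(\gamma)\xi=0$ with $\xi\ne0$, $\Re\gamma=p$ and
$\Im\gamma\ne0$. Put $\eta_i=|\xi_i|$. Since $\Re(1-a)^\gamma<(1-a)^p$ for
almost all $a$,
\[
\mu p\,(\eta,\eta)=\Re(\bar\xi,L(\gamma)\xi)>(\eta,L(p)\eta)
\ge\lambda(p)(\eta,\eta),
\]
so $\Delta(p)>0$. We collect these facts.

\begin{prop}\label{prop:spec}
On $[1,\infty)$ the function $\Delta$ has two simple zeros $p_-<p_+$ if
$\mu<\mu_*$, one double zero $p_-=p_+$ if $\mu=\mu_*$, and no zeros if
$\mu>\mu_*$. In the first two cases $1<p_-<3$. If $\Delta(p)=0$, then
$A(\gamma)$ is invertible for $\Re\gamma=p$, $\gamma\ne p$.
\end{prop}

\section{Profiles in the Fourier representation}

Let $\P$ be the set of finite sums
\[
u^0(x)=bx+\sum_{\Re\gamma>1}x^\gamma P_\gamma(\ln x)
\]
that are real for $x>0$, where the $P_\gamma$ are polynomials with
coefficients in $\mathbb C^N$. We put $P_1=b$. Differentiating \eqref{A} in
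$\gamma$, we get
\[
(\mu x\partial_x-\L)\,x^\gamma P(\ln x)
=x^\gamma\,[A(\gamma+\partial)P](\ln x),
\]
where $A(\gamma+\partial)P=\sum_mA^{(m)}(\gamma)P^{(m)}/m!$. The same
notation is used for other analytic functions of $\gamma$. By \eqref{sigma},
$\E$ maps $\P$ into itself. The coefficient of $x^\gamma$ in $\E(u^0)$
vanishes if and only if
\begin{equation}\label{rec}
A(\gamma+\partial)P_\gamma=-S_\gamma ,
\end{equation}
where $x^\gamma S_\gamma(\ln x)$ is the corresponding term of $\B(u^0,u^0)$.
The polynomial $S_\gamma$ depends only on those $P_{\gamma'}$ with
$\Re\gamma'\le\Re\gamma-1$.

\medskip\noindent{\bf From an approximate solution to an exact one.}
Put
\[
\nu(n)=\max_i\sum_j\langle1-(1-a)^n\rangle_{ij}=O(n^\sigma),
\]
and take any integer $n_0\ge2$ such that $\nu(n)\le\mu n/12$ for
$n\ge n_0$. Let $u^0\in\P$, and assume that all exponents in $\E(u^0)$ have
real part greater than $n_0$. We work in the sector
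$\Sigma=\{x\ne0:|\arg x|<\pi/3\}$ and write
\[
r=|x|,\qquad w(r)=\sum_{n\ge n_0}\frac{r^n}{n!},\qquad
W(r)=\sum_{n\ge n_0}\nu(n)\frac{r^n}{n!}\le\frac\mu{12}\,rw'(r).
\]
For some $n_1$ we have $|u^0|\le Cr(1+r)^{n_1}$ and
$|\E(u^0)|\le Cr^{n_0}(1+r)^{n_1}$ in $\Sigma$. Hence, for all small
$\delta>0$, the function $y(x)=u^0(\delta x)$ satisfies
\begin{equation}\label{small}
|y|\le e^r-1,\qquad|\E(y)|\le\frac\mu2\,rw'(r).
\end{equation}

Consider the Banach space of holomorphic functions $h:\Sigma\to\mathbb C^N$
that are real for $x>0$, tend to zero at the origin, and have finite norm
$\|h\|=\sup_\Sigma|h'(x)|/w'(r)$. Such functions satisfy
\[
|h(x)|\le\|h\|w(r),\qquad
|h(x)-h((1-a)x)|\le\|h\|\,[w(r)-w((1-a)r)].
\]
Since $a^n\le1-(1-a)^n$, it follows that $|\L h|\le2\|h\|W$. Now consider
the products
\[
w((1-a)r)(e^{ar}-1)\qquad\text{and}\qquad(e^{(1-a)r}-1)w(ar).
\]
In each of them the coefficient of $r^n/n!$ vanishes for $n\le n_0$. For
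larger $n$ it is a sum of distinct terms $\binom nl(1-a)^la^{n-l}$ with
$l<n$, so it is at most $1-(1-a)^n$. Therefore
\[
|\B(h,\tilde y)|,\ |\B(\tilde y,h)|\le2\|h\|W\qquad
\text{whenever }|\tilde y|\le2(e^r-1).
\]
By \eqref{small}, this applies to $\tilde y=y+\tilde h$ with
$\|\tilde h\|\le1$.

The equation $\E(y+h)=0$ reads $h=\T h$, where $(\T h)(0)=0$ and
\[
\mu x(\T h)'=\L h-\B(y+h,y+h)+\B(y,y)-\E(y).
\]
The above estimates give $\|\T0\|\le1/2$ and, in the unit ball,
\[
\|\T h-\T\tilde h\|\le\frac{2+2+2}{12}\|h-\tilde h\|=\frac12\|h-\tilde h\|.
\]
So $\T$ has a fixed point $h$ in this ball. Then
$\Phi(x)=\one+u^0(x)+h(x/\delta)$ is a profile, it is holomorphic in
$\Sigma$, and
\begin{equation}\label{sector}
|\Phi(x)-\one-u^0(x)|\le C|x|^{n_0}e^{|x|/\delta},\qquad x\in\Sigma .
\end{equation}

This is the only profile $\one+u$ for which $R=u-u^0=O(x^{n_0})$ as
$x\to0$. To see this, note that for any $q\ge1$
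\begin{equation}\label{cross}
u-u^0=O(x^q)\quad\Longrightarrow\quad\B(u,u)-\B(u^0,u^0)=O(x^{q+1}).
\end{equation}
Thus $\mu xR'=\L R+O(x^{n_0})$ on any interval $[0,X]$. Put
$J(x)=\sup_{0\le x'\le x}|x'R'(x')|$. For $a\le a_0\le1/2$ we have
$|R(x)-R((1-a)x)|\le2aJ(x)$, and the rest of $\L R$ is $O(x^{n_0})$. Taking
$a_0$ small, we obtain $J\le J/2+Cx^{n_0}$. Hence $R'=O(x^{n_0-1})$.

Consequently, for small $\delta$, the function $h(x)=R(\delta x)$ satisfies
$h=\T h$ and $|h'|\le w'$ on $[0,X/\delta]$. The contraction estimate also
holds for functions defined on this segment only. So any two such profiles
coincide on $[0,X]$, and $X$ is arbitrary.

\medskip\noindent{\bf Expansion of an arbitrary profile.}
We use the Mellin transform
$\widehat h(\gamma)=\int_0^\infty dx\,x^{-\gamma-1}h(x)$. Let
$h\in C^1[0,\infty)$ have compact support, with $h(0)=0$. Then
\[
|h(x)-h((1-a)x)|+|h(ax)|\le C\min(1,ax).
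\]
Hence $E=\mu xh'-\L h$ is $O(x^\sigma)$ at infinity, and Fubini's theorem
gives
\begin{equation}\label{mellin}
A(\gamma)\widehat h(\gamma)=\widehat E(\gamma),\qquad\sigma<\Re\gamma<1 .
\end{equation}

Let $\one+u$ be a profile, and suppose that $u=u^0+O(x^q)$ with $u^0\in\P$
and $q\ge1$. This is true for $u^0=0$, $q=1$. We apply \eqref{mellin} to
$h=\zeta u$, where $\zeta$ is a smooth cutoff equal to $1$ on $[0,1]$. By
\eqref{cross}, $E=-\B(u^0,u^0)+O(x^{q+1})$ on $[0,1]$. Therefore
$\widehat E$ is the sum of a rational function vanishing at infinity and a
function holomorphic in the strip $\sigma<\Re\gamma<q+1$. The latter is
bounded in closed substrips, and square integrable on vertical lines by
Plancherel's theorem.

By \eqref{Lgrowth}, $\widehat h=A^{-1}\widehat E$ has finitely many poles in
closed substrips and tends to zero there at infinity. It is integrable on
vertical lines that avoid the poles. It has no poles with $\Re\gamma<1$. We
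move the contour in the inversion formula to a line $\Re\gamma=q'$ with
$q+1/2<q'<q+1$. This gives $u=u^1+O(x^{q'})$, where $-u^1$ is the sum of the
residues of $x^\gamma\widehat h(\gamma)$. Since $u=bx+o(x)$, we have
$u^1\in\P$. By induction, $u$ has an asymptotic expansion to all orders.

If $R=u-u^0=O(x^q)$ with $u^0\in\P$, then $\E(u^0)$ has no exponent with
real part less than $q$. Indeed, by \eqref{cross},
$\mu xR'-\L R=-\E(u^0)+O(x^{q+1})$ on $[0,1]$. If we apply \eqref{mellin} to
$h=\zeta R$, the left side is holomorphic for $\sigma<\Re\gamma<q$, whereas
such an exponent would produce a pole on the right. Thus the expansion
satisfies \eqref{rec}. Taking $q>n_0$ and using uniqueness, we conclude that
\emph{every} profile is holomorphic in $\Sigma$ and satisfies
\eqref{sector}.

\medskip\noindent{\bf Regular and singular profiles.}
We call a profile \emph{regular} if its expansion has only terms $c_nx^n$
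with integer $n$ and constant $c_n$. In this case choose $K$ such that
$|c_n|\le K^n/n!$ for $1\le n<n_0$. If this bound holds below some
$n\ge n_0$, then \eqref{rec} gives
\[
(\mu n-2\nu(n))|c_n|\le|S_n|\le\nu(n)K^n/n!,
\]
so it holds for $n$ too. The series therefore defines an entire profile,
which equals $\Phi$ by uniqueness.

All other profiles are called \emph{singular}. The \emph{leading exponent}
$p>1$ of a singular profile is the least real part of $\gamma$ among the
terms that are not of the form $c_nx^n$. For $\Re\gamma=p$, the polynomial
$S_\gamma$ comes from integer powers only. So it is constant if $\gamma$ is
an integer, and zero otherwise. By \eqref{rec}, the leading coefficient of
$P_\gamma$ belongs to $\ker A(\gamma)$ for each singular term with
$\Re\gamma=p$.

To construct singular profiles, let $p>1$ be a non-integer zero of $\Delta$.
Take real vectors $c_n$, $1\le n<p$, that satisfy \eqref{rec}, for instance
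$c_n=0$. Let $P_p$ be any real non-zero multiple of $e(p)$. Then \eqref{rec}
holds for $\gamma=p$, because $S_p=0$. We solve \eqref{rec} successively for
the exponents $\gamma=n+lp>p$, where $n,l\ge0$ are integers.

This is always possible. Indeed, $\det A(\gamma+\partial)$ is a non-zero
power series in $\partial$, so it maps the space of polynomials onto itself.
Multiplication by the adjugate matrix shows that $A(\gamma+\partial)$ is
onto as well. Keeping the terms with $\gamma\le n_0$, where $n_0>p$, we
obtain an approximate solution $u^0$ as required above.

\begin{prop}\label{prop:prof}
{\rm(i)} A regular profile is entire, and $|\Phi(x)|\le e^{K|x|}$ for some
$K$.

{\rm(ii)} A singular profile with leading exponent $p$ is holomorphic in
$\Sigma$. For some $q>p$ and $K>0$ it satisfies there
\begin{equation}\label{expansion}
\begin{gathered}
\Phi(x)=\one+\sum_{1\le n<p}c_nx^n
+\sum_{\Re\gamma=p}x^\gamma P_\gamma(\ln x)+R(x),\\
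|R(x)|\le C|x|^qe^{K|x|}.
\end{gathered}
\end{equation}

{\rm(iii)} Let $p>1$ be a non-integer zero of $\Delta$, let real vectors
$c_n$, $1\le n<p$, satisfy \eqref{rec}, and let $c\ne0$ be real. Then there
is a profile \eqref{expansion} whose second sum equals $c\,e(p)x^p$.
\end{prop}

\section{Distribution functions}

We now invert \eqref{F} for a singular profile. We fix $T>0$, take
$0<\ep\le\min(1/2,\,T/(4K))$, and denote
\[
V=(1+|v|^2)^{1/2},\qquad z=\frac{\ep}{V^2},\qquad
M_T(v)=\frac{e^{-|v|^2/2T}}{(2\pi T)^{3/2}} .
\]
All $O$-estimates below are uniform in $v$ and $\ep$.

The inverse Fourier transform of a function $h(|k|^2/2)$ is
\begin{equation}\label{radial}
\frac1{4\pi^2i|v|}\int_0^\infty d\kappa\,\kappa
\big(e^{i\kappa|v|}-e^{-i\kappa|v|}\big)h(\kappa^2/2).
\end{equation}
For $|v|\ge1$ we rotate the two parts of this integral to the rays
$\arg\kappa=\pm\pi/8$, on which the exponentials decay. For $|v|\le1$ we
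estimate the Fourier integral directly.

First let $h(x)=e^{-Tx}R(\ep x)$. Since $\Re x\ge|x|/2$ in $\Sigma$, we have
$|h|\le C\ep^q|x|^qe^{-T|x|/4}$. Hence the contribution of $R$ to $F$ is
$O(V^{-3}z^q)$.

Next let $H_\gamma(v)$ be the inverse transform of $x^\gamma e^{-Tx}$, with
$\Re\gamma>0$. On the two rays $|e^{-Tx}-1|\le T|x|$, and without the factor
$e^{-Tx}$ the integrals are Gamma functions. We obtain
\begin{equation}\label{H}
V^{3+2\gamma}H_\gamma(v)=Z(\gamma)+O(V^{-2}),\qquad
Z(\gamma)=-\frac{\Gamma(2\gamma+2)\sin\pi\gamma}{2^{\gamma+1}\pi^2},
\end{equation}
locally uniformly in $\gamma$. By Cauchy's inequalities this may be
differentiated in $\gamma$. The zeros of $Z$ are the integers, and they are
simple. For integer $n$ we have $H_n=(-\partial_T)^nM_T=O(V^{2n}M_T)$.

The term $x^\gamma P_\gamma(\ln x)$ of \eqref{expansion} contributes
\begin{equation}\label{contr}
\ep^\gamma\sum_{m\ge0}\frac{P_\gamma^{(m)}(\ln\ep)}{m!}\,
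\partial_\gamma^mH_\gamma(v).
\end{equation}
If $H_\gamma$ is replaced by $Z(\gamma)V^{-3-2\gamma}$, this becomes
\[
V^{-3}z^\gamma Q_\gamma(\ln z),\qquad Q_\gamma=Z(\gamma+\partial)P_\gamma .
\]
The degree of $Q_\gamma$ equals that of $P_\gamma$ if $\gamma$ is not an
integer, and is smaller by one if it is. The leading coefficients of the two
polynomials are proportional. Let $l\ge0$ be the largest degree of the
$Q_\gamma$ with $\Re\gamma=p$, and let $(-1)^l\xi_\gamma$ be the coefficient
of degree $l$ in $Q_\gamma$. Then
\begin{equation}\label{kernel}
A(\gamma)\xi_\gamma=0,\qquad\text{and not all $\xi_\gamma$ vanish.}
\end{equation}

By \eqref{H}, the error of this replacement is
$O(V^{-4}z^p|\ln\ep|^l)$ in each term of \eqref{contr}, except possibly the
term with $\gamma=p$ an integer and $m=0$. This exceptional term and the
contributions of the powers $c_nx^n$ are $O(\ep^{1/2}V^{2p}M_T)$. The last
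quantity is $O(\ep^{1/4}M_T)$ for $V\le\ep^{-1/(8p)}$, and it is
$O(V^{-3}z^q)$ for larger $V$. Adding all contributions, we find
\begin{equation}\label{key}
\begin{split}
F(v,\ep)={}&M_T(v)\big[\one+O(\ep^{1/4})\big]\\
&+\frac{z^p|\ln z|^l}{V^3}
\bigg[\sum_{\Re\gamma=p}\xi_\gamma z^{i\Im\gamma}
+O\Big(\frac1V+\frac1{|\ln z|}\Big)\bigg].
\end{split}
\end{equation}
In particular, $F$ is integrable and $\int F_i\,dv=1$.

Suppose that the profile is positive. Fix a small $\ep$ and let
$|v|\to\infty$. By \eqref{key}, each component of the real trigonometric sum
$\sum\xi_\gamma z^{i\Im\gamma}$ has a non-negative lower limit as
$\ln z\to-\infty$. Hence its mean value with respect to $\ln z$ equals the
mean of its modulus. So it dominates the moduli of all coefficients. The
mean value is $\xi_p$. By \eqref{kernel}, $\xi_p$ is therefore a non-zero,
non-negative vector in $\ker A(p)$. The Perron--Frobenius theorem gives
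\begin{equation}\label{crit}
\lambda(p)=\mu p,\qquad\xi_p=\alpha\,e(p)\quad\text{with }\alpha>0 .
\end{equation}

Conversely, assume \eqref{crit}. By Proposition \ref{prop:spec}, the sum in
\eqref{key} reduces to $\xi_p$. For $|v|\le|\ln\ep|^{1/4}$, the second line
of \eqref{key} is $o(M_T)$ as $\ep\to0$. For larger $|v|$, its bracket tends
uniformly to $\alpha e(p)$. Hence $F_i>0$ everywhere when $\ep$ is small.

It remains to bound $l$ when $\Delta(p)=0$. The scalar polynomial
$\pi_p=(e(p+\partial),P_p)$ has the same degree as $P_p$, because the
leading coefficient of $P_p$ is a multiple of $e(p)$. Since
$(e(\gamma),A(\gamma)\xi)=\Delta(\gamma)(e(\gamma),\xi)$ for real $\gamma$,
Eq.~\eqref{rec} implies
\begin{equation}\label{scalar}
\Delta(p+\partial)\,\pi_p=-(e(p),S_p).
\end{equation}
Let $m\in\{1,2\}$ be the multiplicity of the zero $p$. Then
$\deg P_p\le m$ if $p$ is an integer, and $\deg P_p\le m-1$ otherwise. In
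both cases $l\le m-1$. We arrive at our main criterion.

\begin{thm}\label{thm:pos}
A singular profile with leading exponent $p$ is positive if and only if
\eqref{crit} holds. In this case $\mu\le\mu_*$, $p\in\{p_-,p_+\}$, and
\begin{equation}\label{asym}
F_i(v,\ep)=(1+o(1))\Big[M_T(v)+\alpha\,e_i(p)\,\frac{\ep^p}{V^{3+2p}}
\Big(\ln\frac{V^2}\ep\Big)^l\Big].
\end{equation}
This holds uniformly in $v\in\real^3$ as $\ep\to0$, and also as
$|v|\to\infty$ for each fixed small $\ep$. Here $l=0$ if $\mu<\mu_*$, and
$l\in\{0,1\}$ if $\mu=\mu_*$.
\end{thm}

We apply this to the profile of Proposition \ref{prop:prof}(iii) with
$c=\alpha/Z(p)$, for which $l=0$ and $\xi_p=\alpha e(p)$.

\begin{cor}\label{cor:exist}
Let $N\ge1$, let $p>1$ be non-integer, and put $\mu=\lambda(p)/p$. Let
$T,\alpha>0$, and let real vectors $c_n$, $1\le n<p$, satisfy \eqref{rec}
(one may take $c_n=0$). Then Eqs.~\eqref{BE} have a solution \eqref{ansatz}
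with $\Phi=\one+\sum c_nx^n+O(x^p)$ such that, for all $t$ larger than some
$t_0$, the functions $f_i$ are strictly positive, have finite energy, and
satisfy
\[
f_i(v,t)\sim\alpha\,e_i(p)\,\rho_i\,m_i^{-p}\,e^{-p\mu t}\,|v|^{-3-2p},
\qquad|v|\to\infty .
\]
\end{cor}

\section{Solutions with finite moments of all orders}

By Theorem \ref{thm:pos}, a positive solution with finite moments of all
orders has a regular profile. For the thermostat model such solutions are
excluded in \cite[Section 8]{BG} by the signs of the Taylor coefficients of
$\Phi$. These signs are not known in a closed mixture, and the solutions of
\cite{KW} show that some restriction is needed. We use instead the logarithm
of $\Phi$ on the negative axis.

Let $\Phi$ be regular and positive. For some $\tau>0$, the entire function
$e^{-\tau|k|^2/2}\Phi_i(|k|^2/2)$ is the characteristic function of an
isotropic probability measure $F_i$. An entire characteristic function is
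given by its Fourier integral for complex arguments too
\cite[Theorem 7.1.1]{Lu}. Thus, for real $s$,
\[
h_i(s):=\ln\int F_i(dv)\,e^{sv_1}=\frac{\tau s^2}2+\ln\Phi_i(-s^2/2)
\le(K+\tau)\frac{s^2}2 .
\]
It follows that $\int F_i(dv)e^{c|v|^2}<\infty$ for some $c>0$. This is what
we mean by Gaussian tails.

The function $h_i$ is even, convex and non-negative. Hence, for $s>0$,
\[
0\le h_i'(s)\le h_i(2s)/s\le2(K+\tau)s .
\]
Therefore $\psi_i(y)=\ln\Phi_i(-y)$ is smooth on $[0,\infty)$ and has a
bounded derivative. Equation \eqref{prof} holds for negative $x$ by
analyticity. Dividing its $i$th component by $\Phi_i$, we obtain
\begin{equation}\label{log}
\mu y\psi'-\L\psi=-D,\qquad
D_i(y)=\sum_j\big\langle e^{\omega_{ij}}-1-\omega_{ij}\big\rangle_{ij}\ge0,
\end{equation}
where $\omega_{ij}=\psi_i((1-a)y)+\psi_j(ay)-\psi_i(y)$.

We have $\psi'(0)=-b$, and $A(1)b=0$ by \eqref{rec}. So $U=\psi+by$ also
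satisfies $\mu yU'-\L U=-D$. Moreover $|U'|\le C\min(1,y)$, and hence
\[
|U(y)-U((1-a)y)|+|U(ay)|\le Cay\min(1,y).
\]
Thus the Mellin transform applies for $1<p<2$ and gives
$A(p)\widehat U(p)=-\widehat D(p)$.

Assume that $p_-<2$. Taking $p=p_-$ and multiplying by $e(p_-)$, we get
$(e(p_-),\widehat D(p_-))=0$. Since $e(p_-)>0$ and $D\ge0$, it follows that
$D=0$ almost everywhere. Then all $\omega_{ij}$ vanish almost everywhere in
the integrals \eqref{log}. Hence $\L\psi=0$ and $\psi'=0$.

\begin{prop}\label{prop:gauss}
A positive regular profile has Gaussian tails. If $\mu\le\mu_*$ and
$p_-<2$, then the only positive regular profile is $\Phi=\one$, which
corresponds to equilibrium.
\end{prop}

Let us specialize to $N=1$. If $c_n$ is the first non-zero coefficient of a
regular $u$, then $\mu=\lambda(n)/n$ and $n\ge2$. For $n\ge4$ we have
$n=p_+$ and $p_-<3<p_+$. Then $\lambda(2)/2=\lambda(3)/3>\mu$, so $p_-<2$
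and the profile is not positive. For $n=2,3$ we get $\mu=\lambda(2)/2$,
which is the rate of the BKW mode $\Phi=(1-x)e^x$. For any other
$\mu\le\mu_*$ the zero $p_-\in(1,3)$ is not an integer, and
Corollary \ref{cor:exist} applies.

\begin{cor}\label{cor:one}
For a single Maxwell gas, a non-constant positive profile exists if and only
if $0<\mu\le\mu_*$. Unless $\mu=\lambda(2)/2$, every such profile has the
power like tail \eqref{asym}.
\end{cor}

\section{Mixtures with different temperatures}

We return to the problem of \cite{BG}, where $b\ne0$ in \eqref{temp}.
Equation \eqref{rec} with $\gamma=1$ says that $L(1)b=\mu b$. For a binary
mixture this means
\begin{equation}\label{Lambda}
\mu=\Lambda:=\langle a\rangle_{12}+\langle a\rangle_{21},\qquad
\rho_1b_1+\rho_2b_2=0 .
\end{equation}
So the rate is prescribed, and $T$ is the equilibrium temperature. The
argument below works for any $N\ge2$ and any positive eigenvalue $\mu$ of
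$L(1)$.

By Theorem \ref{thm:pos}, power like tails require $\mu\le\mu_*$. Assume
this. If $p_-<2$, Corollary \ref{cor:exist} applies with $p=p_-$ and
$c_1=b$, and Proposition \ref{prop:gauss} excludes Gaussian tails.

If $p_-\ge2$, a positive profile is either regular or has leading exponent
at least $2$. Then $(S_2)_i=\sum_j\langle a(1-a)\rangle_{ij}b_ib_j$. Using
$\mu b_i=\sum_j\langle a\rangle_{ij}(b_i-b_j)$, one checks that
\begin{equation}\label{d}
S_2+\tfrac12A(2)b^2=d,\qquad
d_i:=\frac12\sum_j\langle a^2\rangle_{ij}(b_i-b_j)^2,
\end{equation}
where $b^2=(b_1^2,\dots,b_N^2)$. The vector $b$ is not a multiple of $\one$,
because $L(1)\one=0$. By connectedness, $d\ge0$ is non-zero. By \eqref{d},
the equation $A(2)c_2=-S_2$ is solvable if and only if $d$ lies in the range
of $A(2)$.

Let $p_->2$. Solvability is then necessary for a positive profile. It is
also sufficient, by Corollary \ref{cor:exist} with $p=p_-\in(2,3)$.

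Finally, let $p_-=2$. Then $(e(2),S_2)=(e(2),d)>0$, so the equation for
$c_2$ has no solution. A positive profile would therefore have leading
exponent $2$. Let $m$ be the multiplicity of this zero of $\Delta$, so that
$(-1)^m\Delta^{(m)}(2)>0$. By \eqref{scalar}, $P_2$ has degree $m$ and
leading coefficient $c\,e(2)$, where $\Delta^{(m)}(2)\,c=-(e(2),d)$. Thus
$(-1)^{m-1}c>0$. We get $l=m-1$ and
\[
\xi_2=(-1)^{m-1}m\,Z'(2)\,c\,e(2).
\]
Since $Z'(2)<0$, this contradicts \eqref{crit}. All cases are now covered.

\begin{thm}\label{thm:temp}
Let $\mu>0$ and $b\ne0$ satisfy $L(1)b=\mu b$; for $N=2$ this is
\eqref{Lambda}. Consider solutions \eqref{ansatz} with $\Phi'(0)=b$ that are
non-negative for large $t$.
\begin{itemize}
\item[(i)] If $\mu>\mu_*$, none of them has power like tails.
\item[(ii)] If $\mu\le\mu_*$ and $p_-<2$, such solutions exist, and all of
them have the power like tails \eqref{asym}.
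\item[(iii)] If $\mu\le\mu_*$ and $p_-=2$, there are no such solutions.
\item[(iv)] If $\mu\le\mu_*$ and $p_->2$, such solutions with power like
tails exist if and only if the vector $d$ of \eqref{d} lies in the range of
$A(2)$. This holds, in particular, if $2\mu$ is not an eigenvalue of $L(2)$.
\end{itemize}
In case {\rm(ii)}, and in case {\rm(iv)} when the condition holds, there are
strictly positive solutions with tails $|v|^{-3-2p_-}$ and any amplitude
$\alpha>0$.
\end{thm}

\section{Binary mixtures}

Formula \eqref{form} gives
$\lambda(2)\ge2\min_i\sum_j\langle a(1-a)\rangle_{ij}$. Hence a binary
mixture is in case (ii) of Theorem \ref{thm:temp} whenever
\begin{equation}\label{suff}
\Lambda<\min_{i=1,2}\sum_j\langle a(1-a)\rangle_{ij}.
\end{equation}
For true Maxwell molecules, $G_{ij}$ is proportional to
$(m_i^{-1}+m_j^{-1})^{1/2}$ when the potentials are fixed. As $m_2\to0$ we
then have $\Lambda=O(m_2^{1/2})$, while the right side of \eqref{suff} stays
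away from zero. So, for any given densities and potentials, positive
self-similar solutions with different temperatures and power like tails
exist if the masses are sufficiently disparate.

In the remaining examples the masses are equal and the scattering is
isotropic, as in \cite[Section 5]{BG}.

\medskip\noindent{\bf Symmetric mixture.}
Let $\rho_1=\rho_2=1$, $G_{11}=G_{22}=1$ and $G_{12}=\theta>0$. Then
\[
\Lambda=\theta,\qquad\lambda(p)=(1+\theta)\frac{p-1}{p+1},\qquad
p_\pm=\frac{1\pm\sqrt{1-4\theta(1+\theta)}}{2\theta}.
\]
We have $p_-=2$ for $\theta=1/5$. The second eigenvalue of $L(2)$ is
$\theta+1/3$, and it equals $2\Lambda$ only for $\theta=1/3$, where
$p_\pm$ are not real. Hence positive self-similar solutions with different
temperatures and power like tails exist if and only if
\[
0<\theta\le\frac{\sqrt2-1}2,\qquad\theta\ne\frac15 .
\]
For $\theta=2/13$ we get $p_-=3/2$. Thus the tail $|v|^{-6}$ of \cite{BG}
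occurs in a closed mixture of two gases of equal density.

\medskip\noindent{\bf Weakly coupled mixture.}
The limit of \cite[Section 4]{BG} is $\delta=\rho_1/\rho_2\to0$ with
$\rho_1G_{11}=1$, $\rho_2G_{12}=\theta$ and $\rho_2G_{22}=\kappa/\delta$,
where $\kappa>0$ is fixed. Then $\Lambda=\theta(1+\delta)/2$ and
\[
L(p)=\frac1{p+1}\begin{pmatrix}p-1+\theta p&-\theta\\
-\delta\theta&\kappa(p-1)/\delta+\delta\theta p\end{pmatrix}.
\]
For fixed $p>1$ it follows that
\[
\lambda(p)-\Lambda p\ \longrightarrow\ \frac{(p-1)(2-\theta p)}{2(p+1)} .
\]
If $\theta<2$, the mixture is therefore in case (ii) for small $\delta$,
with $p_-\to1$ and $p_+\to2/\theta$. The explicit solution of \cite{BG} has
$\theta=4/3$. For this value and all small $\delta>0$,
Corollary \ref{cor:exist} with $p=p_+$ and $c_1=b$ gives positive solutions
of the full system. Their tail exponent $3+2p_+$ tends to $6$.

\medskip\noindent{\bf Sharpness of Proposition \ref{prop:gauss}.}
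Let $\rho_1=\rho_2=1$, $0<\eta<1$ and
\[
G_{12}=1,\qquad G_{11}=\frac{5+\eta}{1+\eta},\qquad
G_{22}=\frac{5-\eta}{1-\eta}.
\]
Direct substitution shows that $\Phi_{1,2}=(1-(1\pm\eta)x)e^x$ is a profile
with $\mu=\Lambda=1$ and $b\ne0$. It is one of the Krook--Wu solutions
\cite{KW}. It is positive, since $(1-cx)e^{-\tau x}$ is the Fourier
transform of a non-negative function for $c\ge0$ and $\tau\ge3c/2$. As
$\eta\to0$, this mixture tends, up to the unit of time, to the symmetric one
with $\theta=1/5$. There the zeros $p_-=2$ and $p_+=3$ are simple, so
$p_-\to2$. Hence the bound $2$ in Proposition \ref{prop:gauss} cannot be
replaced by any larger number.

\end{document}
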